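\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{times}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tw}{\operatorname{tw}}

\title{Heegaard Distance via Dehn Twists: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2012, M. Yoshizawa showed that if a curve lies at distance $d \geq 2$ from the disk set of a handlebody, then at least $2d-2$ Dehn twists about it produce a Heegaard splitting of distance exactly $2d-2$. We give a short, self-contained proof of this theorem and of its companion for two handlebodies, with the original constants. Twisting is read off from endpoints on the circle at infinity, and the disk set is controlled by a count of arcs in a single pair of pants.
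\end{abstract}

\maketitle

\section{Introduction}

Hempel \cite{He} defined the distance of a Heegaard splitting and used pseudo-Anosov maps to show that it can be arbitrarily large. Dehn twists give more explicit examples. Casson and Gordon \cite{CG} had used them to build splittings of distance at least 2, and Evans \cite{Ev} and Lustig and Moriah \cite{LM} later used them to reach any prescribed lower bound. Splittings whose distance is known exactly were constructed by Ido, Jang, and Kobayashi \cite{IJK} and by Yoshizawa \cite{Yo}.

Yoshizawa's two main theorems, which extend the work of Casson and Gordon, are the subject of this paper. Below, handlebodies have genus at least 2, $D(H)$ is the disk set of $H$, and $\dist$ is distance in the curve complex (see Section \ref{sec:heegaard}).

\begin{thm}[Yoshizawa \cite{Yo}] \label{thm:one}
Let $H$ be a handlebody and $\gamma \subset \partial H$ a curve with $\dist(D(H),\gamma) = d \geq 2$. If $k \geq 2d-2$, the splitting formed from two copies of $H$ by twisting $k$ times about $\gamma$ has distance $2d-2$.
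\end{thm}

\begin{thm}[Yoshizawa \cite{Yo}] \label{thm:two}
Let $H_1$ and $H_2$ be handlebodies with a common boundary, and put $n = \max\{1,\dist(D(H_1),D(H_2))\}$. Let $\gamma$ be a curve with $\dist(D(H_i),\gamma) = d_i \geq 2$ for $i=1,2$, and assume $d_1+d_2-2 > n$. If $k \geq n+d_1+d_2$, the splitting formed from $H_1$ and $H_2$ by twisting $k$ times about $\gamma$ has distance between $d_1+d_2-2$ and $d_1+d_2$, inclusive.
\end{thm}

We keep Yoshizawa's upper bounds and his plan for the lower bounds: every curve on a short path between the disk sets crosses $\gamma$, and twisting about $\gamma$ changes by at most 1 at each step. The work in \cite{Yo} lies in defining and controlling this twisting. It uses Starr's theorem \cite{St} to find a pants decomposition adapted to $\gamma$, isotopies that keep several curve systems in efficient position at once \cite{HS}, a normal form without ``outer triangles,'' and a proof that suitable twisting preserves this form. We need none of these. Our twisting number is a difference of two integer parts, measured from one meridian that meets $\gamma$ least. Every meridian has a lift with twisting number exactly 0 (Lemmas \ref{lem:wave} and \ref{lem:step}), and each Dehn twist adds at least 1 (Lemma \ref{lem:twist}).

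The ingredients have precedents. Measuring twisting with lifts, as in Lemmas \ref{lem:step} and \ref{lem:path}, is the annular projection of Masur and Minsky \cite[Section 2]{MM}. Lemma \ref{lem:twist} is a version of the fact that a Dehn twist moves points at infinity in one direction; see Short and Wiest \cite[Proposition 2.4]{SW}, who follow Thurston. Surgering a disk that meets $\gamma$ least is the idea behind the closest earlier result, Masur and Schleimer's bound on the diameter of the annular projection of the disk set \cite[Section 10]{MS}. Johnson \cite[Section 4]{Jo} uses the same idea for other subsurfaces. Quoting the diameter bound would give the theorems above only with additional twists. What we add is Lemma \ref{lem:wave}, a sharp annular form of this surgery argument with a direct proof, and the observation that it yields Yoshizawa's constants. No result from these papers is assumed. We do not revisit the refinement of Evans' construction that appears in \cite{Yo} as a separate application.

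\section{Meridians and Waves}

Fix a closed oriented hyperbolic surface $\Sigma$, with universal cover $\HH$. A \emph{curve} is an essential simple closed curve in $\Sigma$, taken up to isotopy and represented by its geodesic unless we say otherwise. A \emph{lift} is a component of a preimage in $\HH$, and $i(\cdot,\cdot)$ is geometric intersection number. We use the following textbook facts (see \cite[Chapters 1 and 8]{FM}).
\begin{itemize}
\item A lift of a curve is a line with two ideal endpoints, which do not move under isotopy of the curve. The endpoints of the lifts of any one curve are dense in $\partial\HH$. Lifts of closed geodesics that share an endpoint are equal.
\item If two transverse curves form no bigon, they realize their intersection number, and a lift of one meets a lift of the other at most once. Geodesics form no bigons.
\item A homeomorphism of $\HH$ covering a homeomorphism of $\Sigma$ extends to a homeomorphism of $\HH \cup \partial\HH$.
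\end{itemize}

Fix a curve $\gamma$ and a lift $\tilde\gamma$ of it for the rest of the paper.

\begin{defin}
A \emph{strand} of a curve $\alpha$ is a lift of $\alpha$ that crosses $\tilde\gamma$ transversely. Thus $\alpha$ has a strand exactly when $i(\alpha,\gamma) > 0$.
\end{defin}

\begin{defin}
Let $H$ be a handlebody with boundary $\Sigma$. A \emph{meridian} is a curve that bounds a disk in $H$. We call $\gamma$ \emph{diskbusting} if $i(m,\gamma) > 0$ for every meridian $m$. A meridian is \emph{minimal} if it minimizes $i(m,\gamma)$.
\end{defin}

The next lemma is the only 3-dimensional step in the argument.

\begin{lem} \label{lem:wave}
Suppose $\gamma$ is diskbusting on $H$, and let $m$ be a minimal meridian. Then every meridian $b$ has a strand that crosses no strand of $m$.
\end{lem}

\begin{proof}
If $i(b,m) = 0$, any strand of $b$ will do. Otherwise choose transverse disks $D, E \subset H$, bounded by $m$ and $b$, whose intersection has the fewest components. These are all arcs, since a circle innermost in $D$ could be removed by surgering $E$. An arc outermost in $E$ cuts off a subdisk $E_0$ of $E$. Then $w = E_0 \cap \Sigma$ is a \emph{wave}: a subarc of $b$ that meets $m$ only at its ends, both times from the same side.

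Thicken $m \cup w$ on that side to a pair of pants $P$ with (not necessarily geodesic) boundary $m \cup m' \cup m''$. The arc $w$ cuts $P$ into two annuli, one containing $m'$ and the other $m''$. Up to isotopy, $m'$ and $m''$ are the unions of $w$ with the two arcs of $m - \partial w$. They are essential because $b$ and $m$ form no bigon, and they bound the disks made from $E_0$ and the two halves of $D$. So both are meridians.

Isotope $\gamma$ to a curve $\gamma^*$ that forms no bigon with $\partial P$. It meets $m$ in $p = i(m,\gamma) > 0$ points, and by minimality it meets $m' \cup m''$ in at least $2p$ points. The arcs of $\gamma^* \cap P$ pair up all these points, so \emph{some arc $c$ of $\gamma^* \cap P$ has neither end on $m$}.

Let $\tilde\gamma^*$ be the lift of $\gamma^*$ with the same endpoints as $\tilde\gamma$. Choose lifts $\tilde c \subset \tilde\gamma^*$ of $c$ and $\tilde P \supset \tilde c$ of $P$. The region $\tilde P$ is bounded by lines, each of which $\tilde\gamma^*$ crosses at most once. Hence $\tilde\gamma^* \cap \tilde P = \tilde c$, and $\tilde c$ joins two different boundary lines lying over $m' \cup m''$. The lifts of $w$ cut the simply connected region $\tilde P$ into bands covering the two annuli, and each band contains just one line over $m' \cup m''$. So some lift $\tilde w$ of $w$ separates the ends of $\tilde c$ in $\tilde P$. The lifts $M$ and $M'$ of $m$ through the ends of $\tilde w$ therefore miss $\tilde\gamma^*$ and lie on opposite sides of it. Comparing endpoints, we see that they also lie on opposite sides of $\tilde\gamma$.

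Thus the lift $B$ of $b$ containing $\tilde w$ is a strand. Any strand of $m$ meets $\tilde\gamma$ and misses $M \cup M'$, so it lies between $M$ and $M'$. But the part of $B$ between $M$ and $M'$ is the interior of $\tilde w$, which meets no lift of $m$.
\end{proof}

\section{Dehn Twists and Twisting Number}

Draw $\tilde\gamma$ vertically in the disk model, and let $t$ be the generator of its stabilizer in the deck group that translates upward. The endpoints of $\tilde\gamma$ divide $\partial\HH$ into a left and a right open arc. Choose a strand $\mu$ of some curve, called the \emph{reference strand}. Identify each arc with $\mathbb{R}$ so that $t$ acts by adding 1 and $\mu$ ends at 0. Counterclockwise motion then decreases the left coordinate and increases the right one.

We write a strand as the pair $(x,y)$ of its left and right endpoints. Strands $(x,y)$ and $(x',y')$ cross exactly when $(x-x')(y-y') < 0$.

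\begin{defin}
The \emph{twisting number} of a strand $A = (x,y)$ is
$$\tw(A) = \lfloor y \rfloor - \lfloor x \rfloor.$$
Strands $A$ and $B$ are \emph{compatible} if $B$ crosses no translate $t^jA$, $j \in \mathbb{Z}$.
\end{defin}

Both notions are unchanged when a strand is translated by $t$. Strands of disjoint or equal curves are compatible. The strand of $b$ given by Lemma \ref{lem:wave} is compatible with every strand of $m$.

\begin{lem} \label{lem:step}
If $A$ and $B$ are compatible, then $|\tw(A) - \tw(B)| \leq 1$. If $A$ is compatible with $\mu$, then $\tw(A) = 0$.
\end{lem}

\begin{proof}
Translate $A = (x,y)$ and $B = (x',y')$ so that $x, x' \in [0,1)$. Since $x' < x+1$ and $B$ does not cross $tA$, we have $y' \leq y+1$. So $\tw(B) \leq \tw(A)+1$, and the first claim follows by symmetry.

Now let $A$ be compatible with $\mu = (0,0)$. If $A$ shares an endpoint with $\mu$ or $t\mu$, it equals that strand. If not, then $0 < x < 1$ forces $0 < y < 1$. In both cases $\tw(A) = 0$.
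\end{proof}

Let $\tau$ be the left Dehn twist about $\gamma$, supported in a thin collar of $\gamma$.

\begin{lem} \label{lem:twist}
If $\alpha$ has a strand $A$ and $k \geq 1$, then $\tau^k(\alpha)$ has a strand with twisting number at least $\tw(A) + k$.
\end{lem}

\begin{proof}
By induction we may take $k=1$. The lifts of the collar cut $\HH$ into regions. Let $U$ be the region just to the left of $\tilde\gamma$, and let $T$ be the homeomorphism covering $\tau$ that is the identity on $U$. It fixes the endpoints of $\tilde\gamma$ and preserves the left and right arcs. If $A = (x,y)$, then $(Tx,Ty)$ is a strand of $\tau(\alpha)$. So it suffices to show that
\begin{equation} \label{eq:monotone}
Tx \leq x \text{ on the left arc}, \qquad Ty \geq y+1 \text{ on the right arc}.
\end{equation}

By density, we need only check \eqref{eq:monotone} at an endpoint $\xi$ of a lift $\gamma' \neq \tilde\gamma$ of $\gamma$. Let $\gamma_1,\dots,\gamma_r$ be the lifts of $\gamma$ separating $U$ from $\gamma'$, in order from $U$. If $r=0$, then $\xi$ is on the left and $T\xi = \xi$. Otherwise let $I_j \subset \partial\HH$ be the open arc beyond $\gamma_j$, and let $t_j$ be the generator of the stabilizer of $\gamma_j$ that moves $I_j$ counterclockwise. As $\tau$ is a left twist, the map covering $\tau$ that is the identity on the region just before $\gamma_j$ agrees with $t_j$ on the region just after it. Hence $T = t_1 \cdots t_r$ on the region just after $\gamma_r$. That region accumulates at $\xi$, so
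$$T\xi = t_1 \cdots t_r\, \xi.$$
Since $\xi \in I_r \subset \dots \subset I_1$, each factor in turn moves the point counterclockwise without leaving $I_1$. If $\xi$ is on the left, so is $I_1$, and $T\xi \leq \xi$. If $\xi$ is on the right, then $\gamma_1 = \tilde\gamma$ and $t_1 = t$, so $T\xi \geq t\xi = \xi+1$.
\end{proof}

\section{Heegaard Splittings and Hempel Distance} \label{sec:heegaard}

\begin{defin}
The 1-skeleton of the \emph{curve complex} has a vertex for each curve and an edge for each pair of disjoint curves. We write $\dist$ for its path metric, and for the least distance between two sets of vertices. The \emph{disk set} $D(H)$ is the set of meridians of $H$.
\end{defin}

\begin{defin}
Let $\partial H_1 = \partial H_2 = \Sigma$. Gluing $H_2$ to $H_1$ by $\tau^k$ gives a Heegaard splitting, whose \emph{Hempel distance} is $\dist(D(H_1),\tau^k D(H_2))$.
\end{defin}

Note that $\gamma$ is diskbusting on $H$ exactly when $\dist(D(H),\gamma) \geq 2$. Also, $\tau$ is an isometry fixing $\gamma$, so $\dist(\tau^k(\alpha),\gamma) = \dist(\alpha,\gamma)$ for every curve $\alpha$.

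\begin{lem} \label{lem:path}
Let $A$ and $B$ be strands of curves $\alpha$ and $\beta$, and let $\ell \geq 1$ be an integer with
$$\dist(\alpha,\beta) \leq \ell < \dist(\alpha,\gamma) + \dist(\beta,\gamma) - 2.$$
Then $|\tw(A) - \tw(B)| \leq \ell$.
\end{lem}

\begin{proof}
Choose curves $\alpha = \alpha_0, \dots, \alpha_\ell = \beta$ with consecutive terms disjoint or equal. If $i(\alpha_j,\gamma) = 0$ for some $j$, then $\dist(\alpha,\gamma) + \dist(\beta,\gamma) \leq (j+1) + (\ell-j+1)$, contrary to hypothesis. So each $\alpha_j$ has a strand $A_j$, and we may take $A_0 = A$ and $A_\ell = B$. Consecutive strands are compatible, so Lemma \ref{lem:step} applies at each of the $\ell$ steps.
\end{proof}

\section{Main Theorems}

We prove Theorems \ref{thm:one} and \ref{thm:two} together with the lower bounds that \cite{Yo} gives for fewer twists. Reversing the orientation of $\Sigma$ gives the same statements for right twists.

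\begin{thm} \label{thm:exact}
Suppose $\dist(D(H),\gamma) = d \geq 2$. For every $k \geq 2$,
$$\min\{k,\, 2d-2\} \leq \dist(D(H),\tau^k D(H)) \leq 2d-2.$$
\end{thm}

\begin{proof}
Take a path of length $d$ from a meridian $a$ to $\gamma$, and let $c$ be the vertex before $\gamma$. Since $\tau$ fixes $c$, both $a$ and $\tau^k(a)$ are within $d-1$ of $c$. This gives the upper bound.

For the lower bound, let $\mu$ be a strand of a minimal meridian, and let $a,b \in D(H)$ be arbitrary. By Lemmas \ref{lem:wave} and \ref{lem:step}, each of $a$ and $b$ has a strand with twisting number 0. By Lemma \ref{lem:twist}, $\tau^k(b)$ has a strand with twisting number at least $k$. Put $\ell = \min\{k, 2d-2\} - 1 \geq 1$. Both $a$ and $\tau^k(b)$ are at distance at least $d$ from $\gamma$. So if $\dist(a,\tau^k(b)) \leq \ell$, Lemma \ref{lem:path} gives $k \leq \ell$, which is false.
\end{proof}

Taking $k \geq 2d-2$ proves Theorem \ref{thm:one}. With two handlebodies, the only extra step is to compare their minimal meridians.

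\begin{thm} \label{thm:pair}
Let $H_1$, $H_2$, $\gamma$, $d_1$, $d_2$, and $n$ be as in Theorem \ref{thm:two}. For every $k \geq n+4$,
$$\min\{k-n-2,\, d_1+d_2-2\} \leq \dist(D(H_1),\tau^k D(H_2)) \leq d_1+d_2.$$
\end{thm}

\begin{proof}
The upper bound comes from a path through $\gamma$.

For the lower bound, let $\mu$ be a strand of a minimal meridian of $H_2$, and let $\nu$ be a strand of a minimal meridian of $H_1$. By Lemmas \ref{lem:wave} and \ref{lem:step}, every meridian of $H_2$ has a strand with twisting number 0. Choose $a_0 \in D(H_1)$ and $b_0 \in D(H_2)$ with $\dist(a_0,b_0) \leq n$. Since $1 \leq n < d_1+d_2-2$, Lemma \ref{lem:path} shows that every strand of $a_0$ has twisting number at most $n$. One of these strands is compatible with $\nu$ by Lemma \ref{lem:wave}, so $\tw(\nu) \leq n+1$.

Now let $a \in D(H_1)$ and $b \in D(H_2)$ be arbitrary. Then $a$ has a strand compatible with $\nu$, and its twisting number is at most $n+2$. By Lemma \ref{lem:twist}, $\tau^k(b)$ has a strand with twisting number at least $k$. Put $\ell = \min\{k-n-2, d_1+d_2-2\} - 1 \geq 1$. If $\dist(a,\tau^k(b)) \leq \ell$, Lemma \ref{lem:path} gives $k-n-2 \leq \ell$, which is false.
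\end{proof}

Taking $k \geq n+d_1+d_2$ proves Theorem \ref{thm:two}.

\begin{thebibliography}{10}

\bibitem{CG}
A. Casson and C.~McA. Gordon, \emph{Manifolds with irreducible Heegaard splittings of arbitrarily high genus}, unpublished (1987).

\bibitem{Ev}
T. Evans, \emph{High distance Heegaard splittings of 3-manifolds}, Topology Appl. \textbf{153} (2006), 2631--2647.

\bibitem{FM}
B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HS}
J. Hass and P. Scott, \emph{Shortening curves on surfaces}, Topology \textbf{33} (1994), 25--43.

\bibitem{He}
J. Hempel, \emph{3-manifolds as viewed from the curve complex}, Topology \textbf{40} (2001), 631--657.

\bibitem{IJK}
A. Ido, Y. Jang, and T. Kobayashi, \emph{Heegaard splittings of distance exactly $n$}, arXiv:1210.7627.

\bibitem{Jo}
J. Johnson, \emph{Non-uniqueness of high distance Heegaard splittings}, arXiv:1308.4599.

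\bibitem{LM}
M. Lustig and Y. Moriah, \emph{High distance Heegaard splittings via fat train tracks}, Topology Appl. \textbf{156} (2009), 1118--1129.

\bibitem{MM}
H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem{MS}
H. Masur and S. Schleimer, \emph{The geometry of the disk complex}, J. Amer. Math. Soc. \textbf{26} (2013), 1--62.

\bibitem{SW}
H. Short and B. Wiest, \emph{Orderings of mapping class groups after Thurston}, Enseign. Math. \textbf{46} (2000), 279--312.

\bibitem{St}
E.~N. Starr, \emph{Curves in handlebodies}, Ph.D. thesis, University of California, Berkeley, 1992.

\bibitem{Yo}
M. Yoshizawa, \emph{High distance Heegaard splittings via Dehn twists}, Algebr. Geom. Topol. \textbf{14} (2014), 979--1004. Statements and terminology are cited from arXiv:1212.1199.

\end{thebibliography}

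\end{document}
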